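\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[A short proof of the gradient lower bounds]{A short proof of the gradient lower bounds for the Lam\'e system with two hard inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Between two hard inclusions at distance $\ep$ in an elastic body, the displacement gradient can reach the order $\ep^{-1/2}$ in dimension two and $(\ep|\log\ep|)^{-1}$ in dimension three. We give a short, self-contained proof of H.G.~Li's theorem that these rates are attained at every point of the shortest segment between the inclusions when a blow-up factor is nonzero. One test function and one weighted energy estimate replace the decomposition of the solution and the linear system for its coefficients. The proof treats both dimensions together, needs no symmetry, and gives the exact leading term. The factor has to include the limiting rotations of the inclusions: an example shows that the 2018 statement, which omits them, fails without this correction.
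\end{abstract}

\maketitle

\section{Introduction and main results}

Stiff fibers or particles in a composite often lie very close together, and the thin layer of matrix between two of them may then carry a stress far greater than the applied load. Much of the analysis of this effect goes back to the computations of Babu\v{s}ka, Andersson, Smith and Levin \cite{ba}. For two rigid inclusions at distance $\ep$, Bao, Li and Li \cite{bll,bll2} bounded the displacement gradient from above. Li \cite{li} then gave lower bounds of the same order in dimensions two and three, in terms of a blow-up factor computed from the configuration in which the inclusions touch.

Our purpose is to give a much shorter proof of these lower bounds, for the same class of inclusions. One correction is unavoidable. The factor in the 2018 text of \cite{li} leaves out the rotations of the inclusions, and with that definition the main theorem of that paper is false for some data. We prove the theorem with the rotations restored, and we explain after Proposition \ref{prop:compare} why this covers every case in which the original inequality holds.

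The scalar model for the question is the conductivity problem. If the conductivities stay away from $0$ and $\infty$, the gradient is bounded independently of $\ep$, by the work of Bonnetier and Vogelius \cite{bv} and Li and Vogelius \cite{lv}; Li and Nirenberg \cite{ln} proved the same for systems. For perfect conductors the gradient can blow up, and the sharp rates were found by Ammari, Kang and Lim \cite{akl} and Bao, Li and Yin \cite{bly}, among others. Gorb and Novikov \cite{gn}, Kang, Lee and Yun \cite{kly}, and Dong, Yang and Zhu \cite{dyz} expressed the strength of the singularity through a flux of the touching solution. The survey \cite{dy} has further references.

We now describe the setting. Let $d\in\{2,3\}$ and write $x=(x',x_d)$. Fix a bounded open set $\Omega\subset\R^d$ of class $C^2$ and two convex open sets $D_1^*,D_2^*\Subset\Omega$ of class $C^{2,\gamma}$, $0<\gamma<1$, whose principal curvatures are at least $\kappa_0>0$. They touch at the origin, with $D_1^*\subset\{x_d>0\}$ and $D_2^*\subset\{x_d<0\}$. Near the origin $\partial D_i^*$ is a graph $x_d=h_i(x')$, and
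\[
Q:=\tfrac12\nabla^2(h_1-h_2)(0')\geq\kappa_0I.
\]
For small $\ep\geq0$ put
\[
P_1=-P_2=\tfrac{\ep}{2}e_d,\qquad D_i=D_i^*+P_i,\qquad
\widetilde\Omega=\Omega\setminus\overline{D_1\cup D_2}.
\]
We write $\widetilde\Omega^*$ for $\widetilde\Omega$ when $\ep=0$. The Lam\'e constants of the matrix are such that $\mu$ and $d\lambda+2\mu$ lie in $[m_0,1/m_0]$ for some $m_0>0$. Hence $\lambda+\mu>0$ and $\lambda+2\mu\leq2/m_0$. With $(\nabla v)_{jk}=\partial_kv_j$, set
\begin{gather*}
e(v)=\tfrac12\big(\nabla v+(\nabla v)^T\big),\qquad
\sigma(v)=\lambda(\nabla\cdot v)I+2\mu e(v),\qquad \cL v=\nabla\cdot\sigma(v),\\
a(v,w)=\int_\Omega\sigma(v):e(w),\qquad
\cA_\ep=\big\{v\in H^1(\Omega;\R^d)\ \big|\ e(v)=0\text{ in }D_1\cup D_2\big\}.
\end{gather*}

Given $\varphi\in C^2(\partial\Omega;\R^d)$ and $\ep>0$, the displacement $u=u_\ep\in H^1(\Omega;\R^d)$ solves
\begin{equation}\label{main}
\begin{cases}
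\cL u=0&\text{in }\widetilde\Omega,\\
e(u)=0&\text{in }D_1\cup D_2,\\
\int_{\partial D_i}\sigma(u)n\cdot\psi\,dS=0&\text{for $i=1,2$ and all rigid displacements $\psi$},\\
u=\varphi&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $n$ points out of $D_i$, and derivatives on $\partial D_i$ are always taken from the matrix side. By Green's formula, \eqref{main} is equivalent to
\begin{equation}\label{weak}
u_\ep\in\cA_\ep,\qquad u_\ep=\varphi\text{ on }\partial\Omega,\qquad
a(u_\ep,v)=0\quad\text{for all }v\in\cA_\ep\cap H_0^1.
\end{equation}
In other words, $u_\ep$ minimizes $a(v,v)$ among the fields in $\cA_\ep$ with trace $\varphi$. Let
\[
\rho_2(\ep)=\sqrt\ep,\qquad \rho_3(\ep)=|\log\ep|^{-1}.
\]
We quote the upper bound for comparison only; it is not used below.

\begin{thmA}[Upper bounds, \cite{bll,bll2}]
There is a constant $C$, independent of $\ep$ and $\varphi$, such that
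$\|\nabla u\|_{L^\infty(\Omega)}\leq C\ep^{-1}\rho_d(\ep)\|\varphi\|_{C^2(\partial\Omega)}$.
\end{thmA}

Problem \eqref{weak} is uniquely solvable for $\ep=0$ too, and we write $u^*=u_0$. The \emph{blow-up factor} is the force that the matrix exerts on $D_1^*$:
\begin{equation}\label{factor}
b^*[\varphi]=\int_{\partial D_1^*}\sigma(u^*)n\,dS
:=\lim_{r\to0}\int_{\partial D_1^*}\chi_r\,\sigma(u^*)n\,dS\in\R^d.
\end{equation}
The cutoff, which removes the contact point, is
\[
\chi_r(x)=T\Big(\frac{\max\{|x'|,|x_d|\}}{r}-1\Big),\qquad T(s)=\min\{1,\max\{0,s\}\}.
\]
If the traction is integrable, \eqref{factor} is the ordinary integral. The factor is linear in $\varphi$ and does not depend on $\ep$.

\begin{theorem}[Lower bounds for $d=2,3$]\label{thm:main}
The limit in \eqref{factor} exists. With $M=\operatorname{diag}(\mu,\dots,\mu,\lambda+2\mu)$, the solution of \eqref{main} satisfies
\begin{equation}\label{limit}
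\lim_{\ep\to0}\frac{\ep}{\rho_d(\ep)}\nabla u(x)
=\frac{\sqrt{\det Q}}{\pi}\,\big(M^{-1}b^*[\varphi]\big)\otimes e_d,
\end{equation}
uniformly for $x\in\overline{P_1P_2}$. In particular, if some component of $b^*[\varphi]$ is nonzero, then for all sufficiently small $\ep>0$,
\begin{equation}\label{lower}
|\nabla u(x)|\geq\frac{\rho_d(\ep)}{C\ep}\,\big|b^*[\varphi]\big|
\qquad\text{for all }x\in\overline{P_1P_2},
\end{equation}
where $C$ depends only on $d$, $\kappa_0$ and $m_0$.
\end{theorem}

Let us compare this with \cite[Theorem 1.2]{li}. We shall see that $u^*=c^*+W_i^*x$ in $D_i^*$, with a common vector $c^*$ and skew-symmetric matrices $W_1^*,W_2^*$. Thus the touching inclusions are hinged at the origin. The statement in \cite{li} is \eqref{lower}, component by component, with $b^*[\varphi]$ replaced by
\[
b_{*1}[\varphi]=\int_{\partial D_1^*}\sigma(u_b^*)n\,dS,
\]
where $\cL u_b^*=0$ in $\widetilde\Omega^*$, $u_b^*=\varphi$ on $\partial\Omega$, and $u_b^*=c^*$ on both inclusions.

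\begin{prop}\label{prop:compare}
Let $d=2$ or $3$.
\begin{enumerate}
\item[(i)] If $W_1^*=W_2^*=0$, then $b_{*1}[\varphi]=b^*[\varphi]$.
\item[(ii)] There are balls $\Omega,D_1^*,D_2^*$ and data $\varphi$ for which $b_{*1}[\varphi]\neq0$, although $\nabla u$ is a constant matrix independent of $\ep$.
\item[(iii)] For every configuration and every $b\in\R^d$ there is a $\varphi$ with $W_1^*=W_2^*=0$ and $b_{*1}[\varphi]=b^*[\varphi]=b$.
\end{enumerate}
\end{prop}

By (ii), the factor must be corrected. Nothing is lost in doing so: whenever the original inequality holds for a component $b_{*1}^{k_0}[\varphi]$, formula \eqref{limit} forces $|b_{*1}^{k_0}[\varphi]|\leq C|b^*[\varphi]|$, and then \eqref{lower} gives it back. In case (i) the two statements coincide. By (iii), the rates of Theorem A are attained in every configuration.

Miao and Zhao \cite[Section 1]{mz} quote Li's result in a second form, which is also used in \cite{lx}. There the touching solution has a single rigid motion on both inclusions, and symmetry assumptions make the two rotations of $u$ equal. In that situation $W_1^*=W_2^*$ by Lemma \ref{lem:weak} below, so $u^*$ is that touching solution. Theorem \ref{thm:main} therefore contains this form as well.

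\begin{remark}
The argument of \cite{li} expands $u$ in $d(d+1)+1$ Dirichlet solutions, estimates them by an energy iteration, compares them with their touching counterparts, and solves a linear system by Cramer's rule. The later asymptotic formulas of Li and Xu \cite{lx}, Miao and Zhao \cite{mz}, and Zhao and Hao \cite{zh} rest on the same decomposition. The last two papers account for the rotations through determinants, so formulas of the type \eqref{limit} are not new. Kang and Yu \cite{ky} treat the plane by singular functions and layer potentials.

Here we work with $u$ alone. The plan of finding the jump across the gap from a flux balance and the touching limit comes from the scalar papers \cite{gn,dyz}. The test function is Keller's \cite{keller}, used for the Lam\'e system in \cite{bll,bll2}. Our main observation is that, after the rearrangement \eqref{hat}, the singular part of the force balance can be integrated exactly, and weak $H^1$ convergence handles the rest. The one pointwise estimate needed, Lemma \ref{lem:local}, is of a known type \cite{llby,bll,lx}. We prove it with an exponential weight, as in Saint-Venant estimates and Agmon's method \cite{ag}, instead of an iteration. Because we use compactness, we get no rate of convergence in \eqref{limit}; the lower bound does not need one.
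\end{remark}

The scalar result \cite[Theorem 1.4]{li} follows in the same way and needs no correction. For $\varphi\in C^2(\partial\Omega)$, let $u$ minimize $\int_\Omega|\nabla v|^2$ among the functions with trace $\varphi$ that are constant on each $D_i$. Let $u^*$ be the minimizer for $\ep=0$, and put $b_1^*[\varphi]=\int_{\partial D_1^*}\partial_nu^*\,dS$, understood as in \eqref{factor}.

\begin{theorem}[Lower bounds for perfect conductors]\label{thm:scalar}
If $b_1^*[\varphi]\neq0$, then for all sufficiently small $\ep>0$,
\[
|\nabla u(x)|\geq\frac{\rho_d(\ep)}{C\ep}\,\big|b_1^*[\varphi]\big|
\qquad\text{for all }x\in\overline{P_1P_2},
\]
where $C$ depends only on $d$ and $\kappa_0$.
\end{theorem}

Section \ref{sec:pre} collects standard facts and shows that $u_\ep$ converges weakly to $u^*$. Section \ref{sec:jump} determines the jump $u(P_1)-u(P_2)$, and Section \ref{sec:main} turns the jump into the gradient, which completes the proof of Theorem \ref{thm:main}. Proposition \ref{prop:compare} and Theorem \ref{thm:scalar} are proved in Sections \ref{sec:compare} and \ref{sec:scalar}.

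\section{Preliminaries and the blow-up factor}\label{sec:pre}

In the proofs, $\ep$ is small and $\|\cdot\|$ is the $L^2$ norm. Constants $C$ may depend on the fixed data, including $\varphi$, but not on $\ep$ or $r$. The constant in \eqref{lower} will be read off from \eqref{limit}.

\subsection{Notation and standard facts}
For $\ep\geq0$ let
\[
\delta(x')=\ep+h_1(x')-h_2(x'),\qquad
\Omega_r=\big\{|x'|<r,\ -\tfrac\ep2+h_2(x')<x_d<\tfrac\ep2+h_1(x')\big\}.
\]
By Taylor's formula we can fix $R>0$ such that $B_{2R}\Subset\Omega$ and, for $|x'|\leq R$,
\begin{equation}\label{geom}
\begin{gathered}
|h_i|\leq C|x'|^2,\qquad |h_i|\leq|x'|,\qquad |\nabla h_i|\leq C|x'|,\\
\delta\geq\ep+|x'|^2/C,\qquad \delta=\ep+Qx'\cdot x'+O(|x'|^{2+\gamma}).
\end{gathered}
\end{equation}
The rate $\rho_d$ enters only through the integral
\begin{equation}\label{K}
K_\ep:=\int_{|x'|<R}\frac{dx'}{\delta(x')},\qquad
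\lim_{\ep\to0}\rho_d(\ep)K_\ep=\frac{\pi}{\sqrt{\det Q}}.
\end{equation}
The limit is a direct computation if $\delta$ is replaced by $\ep+Qx'\cdot x'$. For each fixed small $s$, this replacement changes the integrand by a factor $1+O(s^\gamma)$ on $\{|x'|<s\}$, while the rest of the integral stays bounded. Letting $s\to0$ gives \eqref{K}.

For $v\in H^1(\Omega;\R^d)$ and $\zeta\in H^1_0(\Omega)$, two integrations by parts and density give
\begin{equation}\label{swap}
\int_\Omega\partial_jv\,\partial_k\zeta=\int_\Omega\partial_kv\,\partial_j\zeta.
\end{equation}
A first consequence is Korn's inequality
\begin{equation}\label{korn}
a(v,v)=\mu\|\nabla v\|^2+(\lambda+\mu)\|\nabla\cdot v\|^2\geq\mu\|\nabla v\|^2,
\qquad v\in H^1_0(\Omega;\R^d),
\end{equation}
which makes \eqref{weak} uniquely solvable for $\ep\geq0$. For a second consequence, note that
\[
\sigma(v)e_d=M\partial_dv+\sum_{k<d}N_k\partial_kv,\qquad
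N_k=\lambda\,e_d\otimes e_k+\mu\,e_k\otimes e_d.
\]
Let $\hat\sigma(v)$ be the matrix whose $k$th column is $\sigma(v)e_k+N_k\partial_dv$ for $k<d$, and whose last column is $M\partial_dv$. By \eqref{swap},
\begin{equation}\label{hat}
\int_\Omega\sigma(v)\nabla\zeta=\int_\Omega\hat\sigma(v)\nabla\zeta,
\qquad\text{where}\quad\hat\sigma(v)e_d=M\partial_dv.
\end{equation}

From elliptic theory we use only local regularity for $\cL$ \cite{adn}. First, $u_\ep$ is $C^2$ in the matrix up to $\partial D_1\cup\partial D_2$, except at the origin when $\ep=0$. Second, let $Z=\{|y'|<1,\ g_2(y')<y_d<g_1(y')\}$, where $g_1\geq\frac12$, $g_2\leq-\frac12$ and $\|g_i\|_{C^{2,\gamma}}\leq N$. If $w\in C^2(\overline Z;\R^d)$ vanishes on both graphs, the $W^{2,p}$ estimates with $p>d$ give
\begin{equation}\label{adn}
\sup_{Z\cap\{|y'|<1/2\}}|\nabla w|\leq C(N,\gamma,\lambda,\mu)
\big(\|w\|_{L^2(Z)}+\|\cL w\|_{L^\infty(Z)}\big).
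\end{equation}

\subsection{Convergence to the touching solution}
For $\ep\geq0$, the field $u_\ep$ agrees in $D_i$ with a rigid displacement
\[
\psi_i(x)=c_i^\ep+W_i^\ep(x-P_i),\qquad W_i^\ep\text{ skew-symmetric}.
\]

\begin{lemma}\label{lem:weak}
As $\ep\to0$, we have $u_\ep\rightharpoonup u^*$ weakly in $H^1(\Omega;\R^d)$, $c_i^\ep\to c_i^0$ and $W_i^\ep\to W_i^0=W_i^*$.
\end{lemma}

\begin{proof}
Let $\Phi\in H^1$ be an extension of $\varphi$ that vanishes near $\overline{D_1^*\cup D_2^*}$. Taking $v=u_\ep-\Phi$ in \eqref{weak} and using \eqref{korn}, we see that $u_\ep$ is bounded in $H^1$. Let $U$ be a weak limit along a sequence $\ep\to0$. It has trace $\varphi$. It belongs to $\cA_0$, because every compact subset of $D_i^*$ lies in $D_i$ for small $\ep$.

Fix $s>0$ with $se_d\in D_1^*$ and $-se_d\in D_2^*$, and put $t=1+\ep/(2s)$. Then $P_i\in(t-1)D_i^*$, so convexity gives
\[
D_i\subset D_i^*+(t-1)D_i^*=tD_i^*.
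\]
Hence, if $v\in\cA_0$ has compact support in $\Omega$, its dilate $v(\cdot/t)$ lies in $\cA_\ep\cap H^1_0$ for small $\ep$. The dilates converge to $v$ strongly in $H^1$, so $a(U,v)=\lim a(u_\ep,v(\cdot/t))=0$. Such $v$ are dense in $\cA_0\cap H_0^1$, as one sees by cutting off near $\partial\Omega$. Thus $U=u^*$. The coefficients converge because each $D_i$ contains a fixed ball, on which $u_\ep$ is affine.
\end{proof}

\subsection{The jump across the gap and the blow-up factor}
Put $J_\ep=c_1^\ep-c_2^\ep$. For $\ep>0$ this is $u(P_1)-u(P_2)$.

\begin{prop}\label{prop:jump}
We have $J_0=0$, the limit in \eqref{factor} exists, and
\[
K_\ep MJ_\ep\to b^*[\varphi]\qquad\text{as }\ep\to0.
\]
\end{prop}

\section{Proof of Proposition \ref{prop:jump}}\label{sec:jump}

Extend $h_i$, and with it $\delta$, by setting $h_i(x')=h_i(Rx'/|x'|)$ for $|x'|>R$. Since $sD_i^*\subset D_i^*$ for $0<s\leq1$, we have $x_d>h_1(x')$ throughout $D_1^*$ and $x_d<h_2(x')$ throughout $D_2^*$. Fix $\theta\in C_c^\infty(\Omega)$ equal to $1$ near $\overline{D_1^*\cup D_2^*\cup B_{2R}}$. For $\ep\geq0$ define
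\[
\bar u_\ep(x)=\theta(x)\,T\Big(\frac{x_d+\frac\ep2-h_2(x')}{\delta(x')}\Big).
\]
This function equals $1$ on $D_1$ and $0$ on $D_2$. It is Lipschitz if $\ep>0$, and Lipschitz outside every neighborhood of the origin if $\ep=0$. Moreover,
\begin{equation}\label{gradubar}
\delta\,\nabla\bar u_\ep=e_d-\nabla h_2-\bar u_\ep\nabla\delta\qquad\text{in }\Omega_R.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:jump}]
\textbf{Step 1. The singular part of $\nabla\bar u_\ep$.} Define $G_\ep$ by
\begin{equation}\label{split}
\nabla\bar u_\ep=\frac{\mathbf 1_{\Omega_R}}{\delta}\,e_d+G_\ep.
\end{equation}
The formula for $\bar u_\ep$ shows that $G_\ep\to G_0$ almost everywhere, and that $|G_\ep|\leq C$ outside $\Omega_R$. In $\Omega_R$ we have $|G_\ep|\leq C|x'|/\delta$ by \eqref{gradubar}, and so
\[
\int_{\Omega_R}|G_\ep|^{5/2}\leq C\int_{|x'|<R}\frac{|x'|^{5/2}}{\delta^{3/2}}\,dx'
\leq C\int_{|x'|<R}|x'|^{-1/2}\,dx'\leq C.
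\]
By Vitali's theorem, $G_\ep\to G_0$ strongly in $L^2(\Omega)$.

\smallskip
\textbf{Step 2. The force balance for $\ep>0$.} The ends of a vertical segment of $\Omega_R$ lie on the inclusions, where $u_\ep$ is rigid. Therefore, for $\ep\geq0$ and $0<|x'|<R$,
\begin{equation}\label{vertical}
\frac1\delta\int_{-\ep/2+h_2}^{\ep/2+h_1}\partial_du_\ep\,dx_d=\frac{J_\ep}{\delta}+q_\ep,
\qquad q_\ep(x'):=\frac{W_1^\ep\,(x',h_1)^T-W_2^\ep\,(x',h_2)^T}{\delta}.
\end{equation}
Only the even part $f_\ep(x')=\frac12(q_\ep(x')+q_\ep(-x'))$ will contribute to our integrals. By \eqref{geom} and the boundedness of $W_i^\ep$,
\begin{equation}\label{even}
|f_\ep(x')|\leq C+C|x'|\,\frac{|\delta(x')-\delta(-x')|}{\delta(x')\,\delta(-x')}\leq C|x'|^{\gamma-1},
\end{equation}
which is integrable on $\{|x'|<R\}$.

Let $\ep>0$. The fields $\bar u_\ep e_k$, $1\leq k\leq d$, are admissible in \eqref{weak}, so $\int_\Omega\sigma(u_\ep)\nabla\bar u_\ep=0$. By \eqref{hat}, \eqref{split} and \eqref{vertical}, this is the identity
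\[
K_\ep MJ_\ep=-M\int_{|x'|<R}f_\ep\,dx'-\int_\Omega\hat\sigma(u_\ep)G_\ep.
\]
We let $\ep\to0$ and use Lemma \ref{lem:weak}. The first integral converges by \eqref{even} and dominated convergence. In the second, $\hat\sigma(u_\ep)$ converges weakly and $G_\ep$ strongly in $L^2$. Hence
\begin{equation}\label{L}
K_\ep MJ_\ep\to L:=-M\int_{|x'|<R}f_0\,dx'-\int_\Omega\hat\sigma(u^*)G_0.
\end{equation}
Since $K_\ep\to\infty$, it follows that $J_0=\lim J_\ep=0$.

\smallskip
\textbf{Step 3. The same computation for $\ep=0$.} We apply Green's formula in $\widetilde\Omega^*$ with the Lipschitz function $\chi_r\bar u_0$, and recall that $\sigma(u^*)=0$ in the inclusions. In $\Omega_R$ we have $|x_d|\leq|x'|$, so there $\chi_r$ depends on $|x'|$ alone. Using \eqref{hat}, \eqref{split}, \eqref{vertical} and $J_0=0$, we obtain
\begin{align*}
\int_{\partial D_1^*}\chi_r\,\sigma(u^*)n\,dS
&=-\int_\Omega\sigma(u^*)\nabla(\chi_r\bar u_0)\\
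&=-M\int_{|x'|<R}\chi_r(x',0)f_0\,dx'-\int_\Omega\chi_r\,\hat\sigma(u^*)G_0
-\int_\Omega\bar u_0\,\hat\sigma(u^*)\nabla\chi_r.
\end{align*}
As $r\to0$, the sum of the first two terms tends to $L$. The last term is bounded by $C\|\nabla u^*\|_{L^2(B_{3r})}\|\nabla\chi_r\|$, and this tends to $0$ because $\|\nabla\chi_r\|^2\leq Cr^{d-2}\leq C$. Thus $b^*[\varphi]$ exists and equals $L$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} in dimensions two and three}\label{sec:main}

It remains to show that on $\overline{P_1P_2}$ the gradient equals the difference quotient across the gap, up to a bounded error.

\begin{lemma}\label{lem:local}
For $x\in\overline{P_1P_2}$, we have $\big|\nabla u_\ep(x)-\ep^{-1}J_\ep\otimes e_d\big|\leq C$.
\end{lemma}

\begin{proof}
In $\Omega_R$ put $g=\psi_2+\bar u_\ep(\psi_1-\psi_2)$ and $w=u_\ep-g$. The coefficients of $\psi_1,\psi_2$ are bounded by Lemma \ref{lem:weak}. On $\overline{P_1P_2}$ we have $\nabla\bar u_\ep=e_d/\ep$ and $\psi_1-\psi_2=J_\ep+O(\ep)$, so $\nabla g=\ep^{-1}J_\ep\otimes e_d+O(1)$ there. We must show that $|\nabla w|\leq C$ on the segment.

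The field $w$ vanishes on the top and bottom of $\Omega_R$, and $\|w\|_{L^2(\Omega_R)}\leq C$ by Lemma \ref{lem:weak}. From \eqref{gradubar} and its derivative we get $|\nabla\bar u_\ep|\leq C/\delta$ and $|\nabla^2\bar u_\ep|\leq C/\delta+C|x'|/\delta^2$. Since $\delta\geq\ep$,
\begin{equation}\label{Lw}
|\cL w|=|\cL g|\leq\frac C\ep\Big(1+\frac{|x'|}{\ep}\Big)\qquad\text{in }\Omega_R.
\end{equation}

For a number $\tau>0$ to be chosen, let
\[
\eta(x')=\big(e^{-\tau|x'|/\ep}-e^{-\tau/\sqrt\ep}\big)_+,\qquad\text{so that}\quad
\ep|\nabla\eta|\leq\tau\big(\eta+e^{-\tau/\sqrt\ep}\big).
\]
Then $\eta w\in H^1_0(\Omega_{\sqrt\ep})$, and the integrals that follow are over $\Omega_{\sqrt\ep}$. Expanding the derivatives of the products gives
\[
a(\eta w,\eta w)=a(w,\eta^2w)+\int\Big(\mu|w|^2|\nabla\eta|^2+(\lambda+\mu)(w\cdot\nabla\eta)^2\Big),
\]
and $a(w,\eta^2w)=-\int\eta^2w\cdot\cL w$. In $\Omega_{\sqrt\ep}$ the gap has height $\delta\leq C\ep$. Poincar\'e's inequality on vertical segments and \eqref{korn} therefore give $\|\eta w\|^2\leq C\ep^2a(\eta w,\eta w)$. By Young's inequality,
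\[
\|\eta w\|\leq C_0\,\ep^2\|\eta\,\cL w\|+C_0\,\ep\,\big\||\nabla\eta|\,w\big\|,
\]
with $C_0$ independent of $\tau$ and $\ep$. Choose $\tau=1/(2C_0)$ and absorb $\frac12\|\eta w\|$ into the left side. By \eqref{Lw} and the substitution $x'=\ep y'$,
\[
\|\eta\,\cL w\|^2\leq C\ep^{d-2}\int_{\R^{d-1}}e^{-2\tau|y'|}(1+|y'|)^2\,dy'\leq C\ep^{d-2}.
\]
It follows that
\[
\|\eta w\|\leq2C_0\,\ep^2\|\eta\,\cL w\|+e^{-\tau/\sqrt\ep}\|w\|\leq C\ep^{1+d/2}.
\]

For small $\ep$ we have $\eta\geq e^{-\tau}/2$ on $\Omega_\ep$, the part of the gap where $|x'|<\ep$. So the rescaled field $\tilde w(y)=w(\ep y)/\ep$ satisfies $\|\tilde w\|_{L^2(Z)}\leq C$ on $Z=\ep^{-1}\Omega_\ep$, and $|\cL\tilde w|\leq C$ there by \eqref{Lw}. It vanishes on the graphs $y_d=\pm\frac12+h_i(\ep y')/\ep$, whose $C^{2,\gamma}$ norms are bounded. Now \eqref{adn} gives $|\nabla w(x)|=|\nabla\tilde w(x/\ep)|\leq C$ on $\overline{P_1P_2}$.
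\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:local}, Proposition \ref{prop:jump} and \eqref{K}, uniformly on $\overline{P_1P_2}$,
\[
\frac{\ep}{\rho_d(\ep)}\nabla u(x)
=\frac{K_\ep J_\ep}{\rho_d(\ep)K_\ep}\otimes e_d+O\Big(\frac{\ep}{\rho_d(\ep)}\Big)
\longrightarrow\frac{\sqrt{\det Q}}{\pi}\big(M^{-1}b^*[\varphi]\big)\otimes e_d.
\]
This is \eqref{limit}. Since $\det Q\geq\kappa_0^{d-1}$ and $|M^{-1}b|\geq|b|/(\lambda+2\mu)\geq m_0|b|/2$, inequality \eqref{lower} holds for small $\ep$ with $C=4\pi m_0^{-1}\kappa_0^{-(d-1)/2}$.
\end{proof}

\section{Proof of Proposition \ref{prop:compare}}\label{sec:compare}

This section is not needed for Theorem \ref{thm:main}. In \cite[Section 3]{li}, the touching solution that determines $c^*$ is described both as the minimizer over $\cA_0$ and as having one rigid motion on the two inclusions. In all three parts below $W_1^*=W_2^*$, so the two descriptions agree.

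\begin{proof}[Proof of \textup{(i)}]
Here $u_b^*$ and $u^*$ solve the same Dirichlet problem in $\widetilde\Omega^*$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Take $\Omega=B_3(e_d)$, $D_1^*=B_1(e_d)$ and $D_2^*=B_s(-se_d)$ with $0<s<1/4$. Let $\varphi(x)=Wx$, where $W$ is skew-symmetric and $\xi:=We_d\neq0$. Then $u_\ep(x)=Wx$ for all $\ep\geq0$. In particular $c^*=0$, and $z_s:=u_b^*$ minimizes $a(v,v)$ among the fields with trace $\varphi$ that vanish on both balls. Let $z_0$ be the minimizer when the small ball is deleted.

The field $z_0$ is Lipschitz and vanishes at the origin, so $\chi_{2s}z_0\to z_0$ in $H^1$ as $s\to0$. Since $\chi_{2s}z_0$ is a competitor for $z_s$,
\[
a(z_s-z_0,z_s-z_0)=a(z_s,z_s)-a(z_0,z_0)\leq a(\chi_{2s}z_0,\chi_{2s}z_0)-a(z_0,z_0)\to0.
\]
Let $F_s$ be the integral of $\sigma(z_s)n$ over $\partial D_1^*\cup\partial D_2^*$, or over $\partial D_1^*$ if $s=0$. Fix $\theta\in C_c^\infty(\Omega)$ equal to $1$ on $B_2(e_d)$. Green's formula with $\chi_r\theta$ and $r\to0$, as in Step 3 above, gives $F_s=-\int_\Omega\sigma(z_s)\nabla\theta$. Hence $F_s\to F_0$.

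Split $z_0=z'+z''$ according to $\varphi=W(x-e_d)+\xi$. The field $z'$ is odd about the common center $e_d$ of $\Omega$ and $D_1^*$, so it contributes nothing to $F_0$. The field $\xi-z''$ equals $\xi$ on $D_1^*$ and $0$ on $\partial\Omega$. Therefore
\[
\xi\cdot F_0=-a(z'',\xi-z'')=a(z'',z'')>0.
\]
Fix $s$ so small that $F_s\neq0$. Then $u_b^*$ exerts a nonzero force on at least one of the two balls. After the change of variables $x\mapsto-x$, $u\mapsto-u$ if necessary, this ball is the upper one. Thus $b_{*1}[\varphi]\neq0$, while $\nabla u\equiv W$.
\end{proof}

The example points to the step of \cite{li} that fails. In the notation of Section 2.2 there, eliminating the rotations leaves the right-hand side $B_1-A_{12}A_{22}^{-1}B_2$. Propositions 4.1 and 5.1 of that paper treat the second term as negligible, but it can be as large as the first.

\begin{proof}[Proof of \textup{(iii)}]
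We use unique continuation, as Li and Zhang \cite{lz} do to find a load in the problem of two cavities. Suppose that $b^*$ does not map $\{\varphi\mid W_1^*=W_2^*=0\}$ onto $\R^d$. Then there is $\xi\neq0$ such that $\xi\cdot b^*[\varphi]$ is a linear function of $(W_1^*,W_2^*)$ alone. Recall that $b^*[\varphi]=L$ in \eqref{L}, where $f_0$ is linear in $(W_1^*,W_2^*)$. So for a suitable linear form $\ell$, the bounded functional
\[
\Lambda(v)=\xi\cdot\int_\Omega\hat\sigma(v)G_0+\ell\big(\nabla v|_{D_1^*},\nabla v|_{D_2^*}\big),\qquad v\in\cA_0,
\]
vanishes at $u^*$ for every $\varphi$. By \eqref{korn} there is $z\in\cA_0\cap H_0^1$ with $a(z,v)=\Lambda(v)$ for all $v\in\cA_0\cap H^1_0$. The equality also holds for $v=u^*$, since both sides are zero. Hence it holds for every $v\in\cA_0$ with $C^2$ trace.

Let $E=\R^d\setminus\overline{D_1^*\cup D_2^*}$ and $v\in C_c^\infty(E;\R^d)$. Then $\int_{\Omega_R}\delta^{-1}\partial_dv=0$. So \eqref{split}, together with \eqref{hat} for $\zeta=\chi_r\bar u_0$ and $r$ small, gives $\Lambda(v)=\xi\cdot\int_\Omega\sigma(v)\nabla\bar u_0$. This means that $V=z-\bar u_0\xi$, extended by zero outside $\Omega$, is a weak solution of $\cL V=0$ in the connected set $E$. It is therefore real analytic, and it vanishes near infinity, so $V=0$ in $E$. This is impossible, because $z\in H^1$ whereas $\int_{\Omega_R}|\partial_d\bar u_0|^2=K_0=\infty$. Thus the map is onto, and (i) completes the proof.
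\end{proof}

\section{Proof of Theorem \ref{thm:scalar}}\label{sec:scalar}

Repeat Sections \ref{sec:pre}--\ref{sec:main} for scalar functions, with $e(v)=\sigma(v)=\hat\sigma(v)=\nabla v$, $\cL=\Delta$ and $M=1$. In the energy identities, $\mu$ becomes $1$ and $\lambda+\mu$ becomes $0$. The functions $\psi_i$ are now constants, so $q_\ep=f_\ep=0$, and nothing else changes. We obtain
\[
\frac{\ep}{\rho_d(\ep)}\nabla u(x)\to\frac{\sqrt{\det Q}}{\pi}\,b_1^*[\varphi]\,e_d
\]
uniformly on $\overline{P_1P_2}$. The theorem follows with $C=2\pi\kappa_0^{-(d-1)/2}$. \qed

\end{document}
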